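\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\bU}{\mathbf U}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\tg}{\theta_G}
\newcommand{\tv}{\theta_V}
\newcommand{\bJ}{\bar J}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}

\title{Coarse-to-fine Testing with Optimal Power\\ and Few Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coarse-to-fine testing gains power when false null hypotheses cluster within known cells of an index set $V$. The permutation procedure of Lahouel, Geman and Younes controls the familywise error rate at level $\alpha$ using about $|V|/\alpha$ permutations or more, a continuity approximation, and an upper bound on the number of active cells. We give a procedure that is valid in finite samples with $\lceil 1/\alpha\rceil-1$ permutations and no such bound. It overlays permuted scores on observed ones, and allows arbitrary dependence among null variables as well as nested or overlapping cells. It requires the null scores to be invariant given the active ones. In a clustered Gaussian model it attains the asymptotic power limit of all procedures, including those that know the model. We also determine what is possible under the original, weaker assumptions. There we prove an exact bound for any number of permutations and identify the best attainable power and the order of the number of permutations needed. In particular, under those assumptions the bound on the number of active cells cannot be dropped without losing the gain over Bonferroni.
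\end{abstract}

\section{Introduction}

Association studies in genomics test one null hypothesis for each element of a very large set $V$, and few of these hypotheses are false. Write $A\subset V$ for the set of false nulls, or active indices, and $\hat A$ for the set reported by a procedure. The aim is to find as much of $A$ as possible while keeping the familywise error rate
\[
\FWER(\hat A)=\mP(\hat A\not\subset A)
\]
below a level $\alpha\in(0,1)$. The Bonferroni--Holm method \cite{holm} tests each index at a level close to $\alpha/|V|$. It takes no account of the tendency of active indices to occur together, for example within genes.

\medskip\noindent
{\bf Coarse-to-fine Testing:} Lahouel, Geman and Younes \cite{lgy} partition $V$ into cells $g\in G$ of size at most $\nu$, and report an index when both it and its cell are significant. Their main non-parametric result (Theorem 4.2 and Corollary 4.2 in \cite{lgy}) concerns a test with $K$ random permutations, thresholds $\tg,\tv,\tv'$ and a slack $\varepsilon$. Treating permutation distributions as continuous, they obtain
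\begin{equation}\label{eq:old}
\FWER\le |V|\Big(e^{-2K\varepsilon^2}+Ke^{-2(K-1)(\varepsilon-\frac1{K-1})^2}+\frac{K(\tg+\varepsilon)\tv+1}{K+1}\Big)+\bJ\nu\tv',
\end{equation}
where $\bJ$ is an upper bound on the number of cells that meet $A$. The right-hand side exceeds $|V|/(K+1)$, so $|V|=10^4$ and $\alpha=0.05$ already call for $2\times10^5$ permutations. It is a union bound, and so gains nothing from correlation between tests. It also requires $\bJ$. Section 5 of \cite{lgy} estimates $\bJ$, but the guarantee is asymptotic and assumes that every active cell passes a fixed threshold with probability one.

One would like a test that is valid in finite samples, uses a number of permutations that does not grow with $|V|$, needs no $\bJ$, and is as powerful as any competitor. We show that this is impossible under the invariance assumption of \cite{lgy}, and possible under a stronger one that holds in the regression model of that paper.
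\begin{enumerate}
\item Under the assumption of \cite{lgy}, the slack, the Monte Carlo terms and the continuity approximation can all be removed from \eqref{eq:old} (Theorem \ref{th:exact}). This step is elementary.
\item If the null scores are invariant given the active ones, a new test has $\FWER\le\alpha$ as soon as $K+1\ge1/\alpha$, with no $\bJ$ and no union bound (Theorem \ref{th:overlay}). In the example above, 19 permutations suffice.
\item In a Gaussian model with about $J$ cells carrying signals, we compute the power limit $\Psi(J)$ of all procedures (Theorem \ref{th:limit}). The new test attains it without knowing $J$ (Theorem \ref{th:power}).
\item Under the assumption of \cite{lgy} the limit is $\Psi(\bJ)$, and non-trivial power requires $K$ of order $\max(|G|,\bJ\nu)/\alpha$ (Theorems \ref{th:J} and \ref{th:K}). The test of Theorem \ref{th:exact} matches both bounds.
\end{enumerate}
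Here $\Psi(j)$ is essentially the probability that an active index clears the Bonferroni threshold for $j\nu$ tests while its cell clears the one for $|G|$ tests. The value $\Psi(|G|)$ is the Bonferroni benchmark. The upper bounds on power contain an additive term $\alpha$ or $2\alpha$, and the limits are attained for every fixed $\alpha$, however small.

\medskip\noindent
{\bf Applications and Related Work:} Exactness of tests with random permutations is well understood \cite{ps,hg}, and Theorem \ref{th:exact} applies that argument to the conditional statistic of \cite{lgy}. The maximum tests of Westfall and Young \cite{wy} and Romano and Wolf \cite{rw} adapt to dependence and need few permutations. However, they require the statistics of null indices to be jointly invariant, which fails when a statistic borrows strength from active neighbors. Theorem \ref{th:overlay} removes this obstacle. Its proof uses the monotonicity argument of \cite{rw,gs}; the new ingredient is the overlay. Meinshausen's hierarchical test \cite{mein} gains power for clusters rather than for single indices.

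Other methods screen and test on the same data. Heller and coauthors compute p-values conditional on the selection of a cell, under independence \cite{hcks} or normality \cite{hmc}. Cross-weighting \cite{ih} and interactive unmasking \cite{drw} learn weights or orderings under independence conditions on the p-values. Yu and Guo \cite{yg} require p-values that are valid given all screening statistics. Sengupta and Janson \cite{sj} obtain data-driven weights for Holm's procedure in the Gaussian linear model, by resampling given a sufficient statistic. Theorem \ref{th:overlay} needs neither a parametric model nor independence among the null variables.

Sharp boundaries for sparse multiple testing without cells are given in \cite{acr}, and conditions for exact recovery of doubly sparse vectors in \cite{llzy}. The proof of Theorem \ref{th:J} uses the classical truncated second moment method.

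\medskip\noindent
{\bf Organization of the Paper:} Section \ref{sec:frame} states the invariance assumptions. Section \ref{sec:model} derives the power limit in a Gaussian model. Section \ref{sec:np} presents the two non-parametric tests and computes their power. Section \ref{sec:lower} proves the lower bounds under the weaker assumption, and Section \ref{sec:disc} discusses what remains open.

\section{Coarse-to-fine framework}\label{sec:frame}

Put $N=|V|$ and $V_0=V\setminus A$, and let $g(v)$ be the cell containing $v$. A cell is active if it meets $A$, and $V_{00}$ is the union of the inactive cells. A finite group $\Sg$ acts on the data $\bU$ by $(\xi,\bU)\mapsto\xi\odot\bU$. Each index and each cell has a real score, $\rho_v(\bU)$ or $\rho_g(\bU)$, whose large values indicate activity.

Let $\xi_0$ be the identity, and let $\xi_1,\dots,\xi_K$ be independent, uniform on $\Sg$, and independent of $\bU$. We write
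\[
\rho_v^k=\rho_v(\xi_k\odot\bU),\qquad \rho_g^k=\rho_g(\xi_k\odot\bU),\qquad \rho^k=(\rho^k_v)_{v\in V}.
\]
A vector of scores $\sigma$ is \emph{invariant given} a statistic $\Omega(\bU)$ if the joint law of
\[
\big(\sigma((\xi'\xi)\odot\bU)\big)_{\xi'\in\Sg}\quad\text{and}\quad\Omega(\bU)
\]
does not depend on $\xi\in\Sg$. It is \emph{invariant} if this holds for constant $\Omega$. We consider three assumptions.
\begin{itemize}
\item[(M)] Each $\rho_v$, $v\in V_0$, is invariant, and so is each pair $(\rho_{g(v)},\rho_v)$, $v\in V_{00}$.
\item[(W)] The vector $(\rho_v)_{v\in V_0}$ is invariant.
\item[(C)] The vector $(\rho_v)_{v\in V_0}$ is invariant given $(\rho_v(\bU))_{v\in A}$.
\end{itemize}
The marginal assumption (M) is that of \cite{lgy}, and (W) is the usual assumption for Westfall--Young tests. When each cell score is a function of the index scores in that cell, (C) implies (W) and (W) implies (M).

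In the standard example, $\bU=(Y,X)$ consists of a response vector and a matrix with columns $X_v$. The group permutes the rows of $X$, and $\rho_v$ is a function of $(Y,X_v)$. Then (C) holds whenever $X_{V_0}$ has exchangeable rows and is independent of $(Y,X_A)$. The dependence among null columns is arbitrary, as is the joint law of $(Y,X_A)$. This covers the regression model of \cite[Section 3]{lgy}.

\begin{lemma}\label{lem:basic}
{\rm(a)} If $\sigma$ is invariant given $\Omega$, the law of $(\sigma^0,\dots,\sigma^K,\Omega)$ is unchanged when the $\sigma^k=\sigma(\xi_k\odot\bU)$ are permuted.

{\rm(b)} For a finite family $(y_k)_{k\in S}$ in $[-\infty,\infty]$ and $t\ge0$, at most $t$ indices $k$ satisfy $\#\{j\in S:y_j\ge y_k\}\le t$.
\end{lemma}
\begin{proof}
(a) Let $\eta$ be uniform on $\Sg$ and independent of everything else. By invariance, replacing each $\xi_k$ by $\xi_k\eta$ does not change the law. The elements $\xi_0\eta,\dots,\xi_K\eta$ are i.i.d.\ and independent of $\bU$.

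(b) Among the indices in question, take one with the smallest $y_k$. Its count includes all of them.
\end{proof}

\section{Model-based derivation}\label{sec:model}

The model of this section serves only to measure power. The error guarantees of Section \ref{sec:np} do not use it.

\subsection{Two-sample model}
Let $Y\in\{-1,1\}^n$ be a fixed vector with sum zero, and let all cells have size $\nu\ge2$. Independently, each cell is \emph{open} with probability $p_G=J/|G|\le1/3$, each index is \emph{marked} with probability $p_V\le1/2$, and each index receives an effect $\mu_v$ from a distribution $F$. The set $A$ consists of the marked indices in open cells. Given this configuration, the columns are independent, with
\[
X_v\sim\mathcal N\big(n^{-1/2}\mu_v\one_{v\in A}\,Y,\ I_n\big).
\]
Thus $Z_v=n^{-1/2}\langle X_v,Y\rangle$ is normal with mean $\mu_v\one_{v\in A}$ and variance one, and (C) holds for every configuration.

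Limits are taken along any sequence of such models for which
\begin{itemize}
\item $J\to\infty$ and $n/\log^2N\to\infty$;
\item $\kappa=\nu p_V$ stays in a compact subset of $(0,\infty)$;
\item $F$ is carried by $\{0<|\mu|\le B\sqrt{\log N}\}$, for an arbitrary constant $B$.
\end{itemize}
Otherwise $\nu$, $J$ and $F$ vary freely. The level $\alpha$ is fixed.

Let $s=\mE|A|=J\kappa$. Let $\mP^*$ be the law obtained by choosing $v$ uniformly in $V$ and conditioning on $v\in A$. The power of a procedure is
\[
\Pi(\hat A)=\mE|\hat A\cap A|/s=\mP^*(v\in\hat A).
\]
Under $\mP^*$, the number $d=|A\cap g(v)|$ has law $1+\mathrm{Bin}(\nu-1,p_V)$, so $\mE^*d\le1+\kappa$.

\subsection{Scores}
The function $\varphi(x)=e^{x^2/2}/(2+x^2)$ is increasing on $[0,\infty)$ and satisfies $(\log\varphi)'(x)\le x$ there. For a standard normal $\zeta$, we have $\mE\varphi(|\zeta|)=\sqrt\pi/2<1$. We use the scores
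\begin{equation}\label{eq:scores}
\rho_v=|Z_v|,\qquad \rho_g=\Lambda_g\big((\rho_v)_{v\in V}\big),\qquad \Lambda_g(x)=\sum_{v\in g}\log\max\{1,\varphi(x_v)/\nu\}.
\end{equation}
The likelihood ratios for an active index and for an open cell are
\[
L_v=\int e^{\mu Z_v-\mu^2/2}\,dF(\mu)\le e^{Z_v^2/2},\qquad L_g=\prod_{v\in g}(1-p_V+p_VL_v).
\]

\subsection{Optimal thresholds}
Under $\mP^*$, let $W=(W_1,\dots,W_d)$ list the values $|Z_u|$, $u\in A\cap g(v)$, with $W_1=|Z_v|$. For $w\in\mathbb R^d$ define
\[
\Gamma(w)=\sum_{i=1}^d\big((w_i)_+^2/2-\log\nu\big)_+,\qquad
D_j=\big\{w:\ w_1\ge\sqrt{2\log(j\nu)},\ \Gamma(w)\ge\log|G|\big\},
\]
and set
\[
\Psi(j)=\mP^*(W\in D_j).
\]
For $j=|G|$ the first condition implies the second, so $\Psi(|G|)=\mP^*(Z_v^2\ge2\log N)$. Finally, for $c\in(0,1)$, let
\[
E_j(c)=\{v:\ L_v>cj\nu,\ L_{g(v)}>c|G|\}.
\]

\begin{lemma}\label{lem:psi}
Let $J\le j\le|G|$.

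{\rm(a)} For fixed $c$, $\mP^*(v\in E_j(c))\le\Psi(j)+o(1)$.

{\rm(b)} For fixed $h>0$ and any sequence $b=o(\sqrt{\log N})$,
\[
\mP^*\big(\rho_v\ge\sqrt{2\log(j\nu)}+h,\ \rho_{g(v)}\ge\log|G|+b\big)\ge\Psi(j)-2h(1+\kappa)-o(1).
\]
\end{lemma}
\begin{proof}
Write $w+h$ for $w$ with $h$ added to each coordinate. Given $d$, the $W_i$ are independent with densities below one, and $D_j$ is an increasing set. Shifting one coordinate at a time gives
\begin{equation}\label{eq:anti}
\mP^*(W+h\in D_j)-\mP^*(W-h\in D_j)\le2h(1+\kappa).
\end{equation}
If $\Gamma(w)\ge\frac12\log|G|$, some positive $w_i$ has $w_i^2\ge2\log\nu+d^{-1}\log|G|\ge d^{-1}\log N$. The corresponding term of $\Gamma$ increases by at least $hw_i$ under the shift, so
\begin{equation}\label{eq:shift}
\Gamma(w+h)\ge\Gamma(w)+h\sqrt{d^{-1}\log N}.
\end{equation}

(a) The null indices of $g(v)$ contribute to $L_{g(v)}$ a factor with mean one. Each active index $u$ contributes at most $(1+\kappa)\max\{1,e^{Z_u^2/2}/\nu\}$. Since $d=O_P(1)$, we get $\log L_{g(v)}\le\Gamma(W)+O_P(1)$. Hence $v\in E_j(c)$ implies
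\[
W_1^2/2\ge\log(j\nu)+\log c,\qquad\Gamma(W)\ge\log|G|-O_P(1).
\]
Both $j$ and $|G|$ tend to infinity. By \eqref{eq:shift}, for fixed $h>0$ these inequalities imply $W+h\in D_j$ outside an event of vanishing probability. Apply \eqref{eq:anti} and let $h\to0$.

(b) We have $\rho_{g(v)}\ge\Gamma(W)-\sum_i\log(2+W_i^2)=\Gamma(W)-O_P(\log\log N)$. If $W-h\in D_j$, then \eqref{eq:shift} gives $\Gamma(W)\ge\log|G|+h\sqrt{d^{-1}\log N}$. The event in (b) therefore contains $\{W-h\in D_j\}$ up to vanishing probability, and \eqref{eq:anti} concludes.
\end{proof}

\begin{theorem}\label{th:limit}
Every procedure, even one that is randomized and knows all parameters of the model, satisfies
\[
\Pi(\hat A)\le\Psi(J)+\FWER(\hat A)+o(1),
\]
where the FWER is averaged over configurations.
\end{theorem}
\begin{proof}
Given the data and any auxiliary randomness, Bayes' formula shows that $\hat A\subset A$ has probability
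\[
\prod_{g:\,g\cap\hat A\ne\emptyset}\frac{p_GL_g}{1-p_G+p_GL_g}\ \prod_{v\in\hat A}\frac{p_VL_v}{1-p_V+p_VL_v}.
\]
Let $n_1$ count the $v\in\hat A$ with $L_v\le cJ\nu$, and let $n_2$ count the cells that meet $\hat A$ and have $L_g\le c|G|$. Since $p_G,p_V\le1/2$, the product is at most
\[
\Big(1+\frac1{2cs}\Big)^{-n_1}\Big(1+\frac1{2cJ}\Big)^{-n_2}\le\Big(1+\frac{n_1}{2cs}+\frac{n_2}{2cJ}\Big)^{-1}.
\]
Thus $\mE[n_1\one_{\hat A\subset A}]\le2cs$ and $\mE[n_2\one_{\hat A\subset A}]\le2cJ$. On $\{\hat A\subset A\}$,
\[
|\hat A\setminus E_J(c)|\le n_1+c^{-1/2}n_2+\#\{v\in A:|A\cap g(v)|>c^{-1/2}\}.
\]
The last term has mean $s\,\mP^*(d>c^{-1/2})\le s(1+\kappa)\sqrt c$.

On the complementary event we bound the number of true discoveries by $|A|$. Because $\operatorname{Var}|A|\le s(1+\kappa)$ and $s\to\infty$, we have $\mE[|A|\one_{\hat A\not\subset A}]\le s(\FWER(\hat A)+o(1))$. Altogether,
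\begin{equation}\label{eq:outside}
\mP^*\big(v\in\hat A\setminus E_J(c)\big)\le\FWER(\hat A)+O(\sqrt c)+o(1),
\end{equation}
with an implied constant that depends only on the bounds on $\kappa$. Apply Lemma \ref{lem:psi}(a) and let $c\to0$.
\end{proof}

\begin{remark}\label{rem:example}
Fix $\nu$ and $p_V$, and let every effect equal $\sqrt{2r\log|G|}$, where $1/r$ is not an integer. For $\beta\in(0,1]$ and $r\ne\beta$,
\[
\Psi(|G|^\beta)\longrightarrow\one_{r>\beta}\,\mP^*(d>1/r).
\]
With $J=|G|^\beta$, a signal in a cell containing $d$ signals can be found when $r>\max(\beta,1/d)$, whereas the Bonferroni benchmark needs $r>1$. For a given difference in means, $r$ is proportional to the sample size.
\end{remark}

\section{Non-parametric coarse-to-fine testing}\label{sec:np}

\subsection{Finite resampling scores}
We first keep the three statistics of \cite{lgy}, but treat the observed data as one of $K+1$ exchangeable copies. With $j$ and $k$ ranging over $\{0,\dots,K\}$, let
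\[
S_g=\big\{k:\ \#\{j:\rho_g^j\ge\rho_g^k\}\le\tg(K+1)\big\},\qquad
\hat T_v=\frac{\#\{j:\rho_v^j\ge\rho_v^0\}}{K+1}.
\]
The cell $g$ is selected when $0\in S_g$. In that case, for $v\in g$, put
\[
\hat T_v^{\tg}=\frac{\#\{j\in S_g:\rho_v^j\ge\rho_v^0\}}{|S_g|}.
\]
The discovery set is $\hat A_{\rm M}=\{v:\ 0\in S_{g(v)},\ \hat T_v^{\tg}\le\tv,\ \hat T_v\le\tv'\}$.

\begin{theorem}\label{th:exact}
Assume {\rm(M)}. For every $K$, $\mP(v\in\hat A_{\rm M})\le\tv'$ if $v\in V_0$, and $\mP(v\in\hat A_{\rm M})\le\tg\tv$ if $v\in V_{00}$. If at most $\bJ$ cells are active, then
\[
\FWER(\hat A_{\rm M})\le\tg\min\{|G|,|V|\tv\}+\bJ\nu\tv'.
\]
\end{theorem}
\begin{proof}
For $v\in V_0$, Lemma \ref{lem:basic} gives $\mP(\hat T_v\le\tv')\le\tv'$. Let $v\in V_{00}$ and $g=g(v)$. Part (b) of the lemma gives $|S_g|\le\tg(K+1)$. It also shows that the set
\[
S_{g,v}=\big\{k\in S_g:\ \#\{j\in S_g:\rho_v^j\ge\rho_v^k\}\le\tv|S_g|\big\}
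\]
has at most $\tv|S_g|$ elements. Both sets are equivariant functions of the exchangeable pairs $(\rho_g^k,\rho_v^k)$. Therefore $\mP(0\in S_g)\le\tg$ and $\mP(0\in S_{g,v})\le\tg\tv$. To bound the FWER, sum either over the inactive cells or over $V_{00}$, and add the at most $\bJ\nu$ null indices in active cells.
\end{proof}

\subsection{Overlay scores}
Two simple ways to combine cell selection with a maximum test are invalid. Restricting the maximum to the selected cells ignores the part that a null index played in selecting its own cell. Repeating the selection on permuted data erases the active indices, which are what allow their null neighbors to be selected. The correct reference data would permute the null indices and leave the active ones as observed. We cannot form these data, but we can bound their scores from above.

For each $v$, let $\Phi_v$ be a measurable function of the vector of index scores, with values in $[-\infty,\infty]$, that is nondecreasing in every coordinate. The coarse-to-fine choice, for a nondecreasing cell score $\Lambda_g$ and a fixed threshold $\gamma$, is
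\begin{equation}\label{eq:gate}
\Phi_v(x)=\begin{cases}x_v&\text{if }\Lambda_{g(v)}(x)\ge\gamma,\\-\infty&\text{otherwise.}\end{cases}
\end{equation}
For $R\subset V$, $v\notin R$ and $1\le k\le K$, define the \emph{overlay} $x^{k,v,R}\in\mathbb R^V$ by
\[
x^{k,v,R}_u=\begin{cases}\rho_u^k&\text{if }u=v,\\ \rho_u^0&\text{if }u\in R,\\ \max(\rho_u^0,\rho_u^k)&\text{otherwise.}\end{cases}
\]
Suppose that $a=\lfloor\alpha(K+1)\rfloor\ge1$, and let $\tau(R)$ be the $a$th largest of the numbers
\[
M^k(R)=\max_{v\notin R}\Phi_v(x^{k,v,R}),\qquad k=1,\dots,K.
\]
Start from $R_0=\emptyset$ and set
\[
R_{i+1}=R_i\cup\{v:\Phi_v(\rho^0)>\tau(R_i)\},
\]
stopping when nothing is added or $R_i=V$. Call the final set $\hat A_{\rm C}$.

\begin{theorem}\label{th:overlay}
Assume {\rm(C)}. For every $K\ge1/\alpha-1$, every family of nondecreasing functions $\Phi_v$, and every active set,
\[
\FWER(\hat A_{\rm C})\le\frac{\lfloor\alpha(K+1)\rfloor}{K+1}\le\alpha.
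\]
\end{theorem}
\begin{proof}
We may assume $V_0\ne\emptyset$. For $0\le k\le K$, let $y^k$ be the vector equal to $\rho^k$ on $V_0$ and to $\rho^0$ on $A$, and put
\[
m^k=\max_{v\in V_0}\Phi_v(y^k).
\]
By (C) and Lemma \ref{lem:basic}(a), the variables $m^0,\dots,m^K$ are exchangeable. Note that $y^0=\rho^0$.

Let $R\subset A$, $v\in V_0$ and $k\ge1$. We claim that $y^k\le x^{k,v,R}$ in every coordinate. At $u=v$ both equal $\rho_v^k$. At $u\in A$, $y_u^k=\rho_u^0\le x_u^{k,v,R}$. Any other $u$ lies in $V_0$, hence outside $R$, and $y_u^k=\rho_u^k\le\max(\rho_u^0,\rho_u^k)$. By monotonicity, $m^k\le M^k(R)$.

Suppose that a null index is rejected, and consider the first step at which this happens. Then $R_i\subset A$ and $m^0>\tau(R_i)$. So $m^0$ exceeds the $a$th largest of $m^1,\dots,m^K$, which means that $\#\{0\le k\le K:m^k\ge m^0\}\le a$. By exchangeability and Lemma \ref{lem:basic}(b), this event has probability at most $a/(K+1)$.
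\end{proof}

\begin{remark}
For $\Phi_v(x)=x_v$ the procedure is the Westfall--Young step-down test. The theorem uses no partition. One may require $v$ to pass a threshold at every level of a tree, or in at least one of several overlapping pathways. Overlapping cells, which \cite{lgy} leaves as a challenge, thus need no further union bound.
\end{remark}

\begin{remark}
With \eqref{eq:gate}, $M^k(\emptyset)$ involves only cells for which $\Lambda_g(\rho^0\vee\rho^k)\ge\gamma$. If no inactive cell satisfies this for any $k$, then $\tau(\emptyset)$ is at most the Westfall--Young critical value computed on the active cells alone. This holds whatever the dependence.
\end{remark}

\begin{remark}\label{rem:robust}
Suppose that (M) holds, but that (C) holds only after a set $V_1$ of null indices is moved into $A$. The proof shows that $\hat A_{\rm C}$ meets $V_0\setminus V_1$ with probability at most $\alpha$. Hence $\{v\in\hat A_{\rm C}:\hat T_v\le\tv'\}$ has FWER at most $\alpha+|V_1|\tv'$.
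\end{remark}

\subsection{Power}
We return to the model of Section \ref{sec:model}, with the scores \eqref{eq:scores} and random permutations of the rows of $X$.

\begin{theorem}\label{th:power}
{\rm(a)} Use \eqref{eq:gate} with $\gamma=\log(|G|\log|G|)$. For any sequence $K\ge1/\alpha-1$,
\[
\Pi(\hat A_{\rm C})\ge\Psi(J)-o(1).
\]

{\rm(b)} Let $3J\le\bJ\le|G|$, $\tg=\alpha/(2|G|)$, $\tv=1$ and $\tv'=\alpha/(2\bJ\nu)$. For any sequence $K$ with $K+1\ge2\max(|G|,\bJ\nu)/\alpha$,
\[
\Pi(\hat A_{\rm M})\ge\Psi(\bJ)-o(1).
\]
\end{theorem}
The test in (a) uses neither $J$, nor $p_V$, nor $F$.

\begin{proof}
The permuted scores are $\rho_u^k=|r_k\mu_u\one_{u\in A}+\zeta_u^k|$, where $r_k=\langle\xi_kY,Y\rangle/n$. Given $\xi_k$ and the configuration, the pairs $(\zeta_u^0,\zeta_u^k)$ are independent over $u$ and have standard normal marginals.

For $k\ge1$, $nr_k/2$ is a sum of $n/2$ draws without replacement from the entries of $Y$. Hoeffding's inequality, which holds for such draws \cite{hoef}, gives $\mP(|r_k|\ge t)\le2e^{-nt^2/4}$. So, outside an event of probability $2N^{-4}$,
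\begin{equation}\label{eq:delta}
\max_u|r_k\mu_u|\le\delta:=4B(\log N)/\sqrt n\longrightarrow0.
\end{equation}
Fix $h>0$ and put $t_j=\sqrt{2\log(j\nu)}+h$. For $j\ge J$,
\begin{equation}\label{eq:tail}
\mP(|\zeta_u^k|\ge t_j-\delta)\le2e^{-(t_j-\delta)^2/2}=o\big(1/(j\nu)\big).
\end{equation}
We also use the following consequence of Markov's inequality.
\begin{itemize}
\item[$(*)$] If $\theta(K+1)\ge1$ and each of $K$ events has probability $o(\theta)$, uniformly, then with probability tending to one fewer than $\lfloor\theta(K+1)\rfloor$ of them occur.
\end{itemize}

(a) For a closed cell, conditionally on $\xi_k$,
\[
\mE\,e^{\Lambda_g(\rho^0\vee\rho^k)}\le\prod_{u\in g}\Big(1+\frac{\mE\varphi(|\zeta_u^0|)+\mE\varphi(|\zeta_u^k|)}{\nu}\Big)\le e^2.
\]
So the probability that some closed cell has $\Lambda_g(\rho^0\vee\rho^k)\ge\gamma$ is at most $e^2/\log|G|$. Under $\mP^*$, the open cells contain at most $(J+1)\nu$ indices on average. By \eqref{eq:delta} and \eqref{eq:tail}, the probability that one of them has $\rho_u^k\ge t_J$ tends to zero.

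Hence $\mP^*(M^k(\emptyset)\ge t_J)\to0$, and $(*)$ with $\theta=\alpha$ gives $\tau(\emptyset)<t_J$ with probability tending to one. On that event, $v$ is rejected at the first step whenever $\rho_v^0\ge t_J$ and $\rho_{g(v)}^0\ge\gamma$. Apply Lemma \ref{lem:psi}(b) with $b=\log\log|G|$, and let $h\to0$.

(b) By \eqref{eq:delta} and \eqref{eq:tail}, $\mP^*(\rho_v^k\ge t_{\bJ})=o(\tv')$. By $(*)$, the inequality $\rho_v^0\ge t_{\bJ}$ implies $\hat T_v\le\tv'$ outside an event of vanishing probability.

For the cell $g=g(v)$, fix $d_0\ge1$ and condition on $d\le d_0$. With probability $1-O(N^{-4})$, \eqref{eq:delta} holds and $|\zeta_u^k|\le3\sqrt{\log N}$ for all active $u\in g$. Since $(\log\varphi)'(x)\le x$, we then have
\[
\rho_g^k\le\Lambda_g(|\zeta^k|)+b_0,\qquad b_0=d_0\delta\big(3\sqrt{\log N}+\delta\big)=o(\sqrt{\log N}).
\]
Let $b=b_0+\log\log N$. As $\mE e^{\Lambda_g(|\zeta^k|)}\le e$, the event $\rho_g^k\ge\log|G|+b$ has conditional probability at most $e/(|G|\log N)+O(N^{-4})=o(\tg)$. By $(*)$, the inequality $\rho_g^0\ge\log|G|+b$ implies $0\in S_g$ outside an event of vanishing conditional probability. Lemma \ref{lem:psi}(b) now gives
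\[
\Pi(\hat A_{\rm M})\ge\Psi(\bJ)-2h(1+\kappa)-(1+\kappa)/d_0-o(1).
\]
Let $h\to0$ and $d_0\to\infty$.
\end{proof}

\section{The numbers of active cells and of permutations}\label{sec:lower}

We now show that Theorem \ref{th:power}(b) cannot be improved under (M). Throughout, $3J\le\bJ\le|G|$, and the case $\bJ=|G|$ means that no bound is available.

\subsection{Notation and starting point}
Both proofs construct a law in which a null index looks like a typical active one. Let $\omega$ denote the configuration of open cells, marks and effects. Independently of $\omega$, put each cell in a set $H$ with probability $\bJ/(3|G|)$, and choose a uniform index $u_g$ in each cell. Define
\begin{equation}\label{eq:I}
\begin{aligned}
I&=\{v:\ g(v)\in H\text{ is closed},\ v\text{ is unmarked},\ v\ne u_{g(v)}\},\\
V_0&=I\cup\bigcup\{g\notin H:\ g\text{ is closed}\}.
\end{aligned}
\end{equation}
In the laws constructed below, this $V_0$ is the null set, so the active cells are those that are open or belong to $H$. We have
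\[
\mE|I|=\tfrac13\bJ\nu(1-p_G)(1-p_V)(1-1/\nu)\ge\bJ\nu/18.
\]
Let $\mathcal B$ be the event that more than $\bJ$ cells are open or in $H$. Given $v\in I$, the number of such cells other than $g(v)$ is binomial with mean at most $2\bJ/3$. Chebyshev's inequality gives $\mE[|I|\one_{\mathcal B}]=o(\mE|I|)$.

For $v\in I$, let $\omega^v$ be obtained from $\omega$ by opening $g(v)$, marking $v$, and redrawing $\mu_v$ from $F$. Let $Q_v$ be the law of the observations under $\omega^v$, averaged over the new $\mu_v$. The law of $\omega^v$ given $v\in I$ is the law of $\omega$ given $v\in A$, and $\mP(v\in I)$ does not depend on $v$. Hence, for any events $\mathcal F_v$ determined by the observations and the randomness of the procedure,
\begin{equation}\label{eq:palm}
\mP^*(\mathcal F_v)=\frac1{\mE|I|}\,\mE\sum_{v\in I}Q_v(\mathcal F_v)
=\frac1{\mE|I|}\,\mE\Big[\one_{\mathcal B^c}\sum_{v\in I}Q_v(\mathcal F_v)\Big]+o(1).
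\end{equation}

As in (M), nothing is assumed about the indices outside $V_0$. If one insists that they violate invariance, it suffices to overwrite their data with a fixed non-invariant value with probability $\eta$ in the constructions below, and to let $\eta\to0$.

\subsection{The bound on the number of active cells}

\begin{theorem}\label{th:J}
Let $\hat A$ be any procedure whose FWER is at most $\alpha$ for every law of $X$ and every null set such that {\rm(W)} holds and at most $\bJ$ cells are active. Then, in the model of Section \ref{sec:model},
\[
\Pi(\hat A)\le\Psi(\bJ)+2\alpha+o(1).
\]
\end{theorem}
The procedure may use all the data and any number of permutations. Procedures valid under (M) are included. Taking $\bJ=|G|$ shows that, without a bound, none of them beats the Bonferroni benchmark by more than $2\alpha+o(1)$. In view of Remark \ref{rem:example}, (C) cannot be replaced by (W) in Theorem \ref{th:overlay}.

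\begin{proof}
Fix $\omega$, $H$ and $(u_g)$ outside $\mathcal B$, with $I\ne\emptyset$. Let $P_0$ be the law under which $X_{V_0}$ has i.i.d.\ standard normal entries. Under $Q_v$, the block $X_{V_0}$ has density $L_v$ with respect to $P_0$. The remaining columns are independent of it, with some law $Q_v'$. Put
\[
t=c\bJ\nu,\qquad T=\sum_{v\in I}L_v\one_{L_v\le t}.
\]
Define a law $P$ as follows. Draw $X_{V_0}$ from $P_0$, choose $v\in I$ with probability $L_v\one_{L_v\le t}/T$ (arbitrarily if $T=0$), and draw the remaining columns from $Q_v'$. Assumption (W) holds under $P$. Thus $f=P(\hat A\cap V_0\ne\emptyset\mid X_{V_0})$ satisfies $\mE_0f\le\alpha$.

Under $P_0$ the $L_v$ are independent with mean one, so $\mE_0T\le|I|$ and $\operatorname{Var}_0T\le t|I|$. It follows that
\[
\sum_{v\in I}Q_v(v\in\hat A,\ L_v\le t)\le\mE_0[Tf]\le\alpha|I|+\mE_0(T-|I|)_+\le\alpha|I|+\sqrt{t|I|}.
\]
By \eqref{eq:palm} and Jensen's inequality,
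\begin{equation}\label{eq:weak}
\mP^*(v\in\hat A,\ L_v\le c\bJ\nu)\le\alpha+\sqrt{18c}+o(1).
\end{equation}
In the model itself, at most $\bJ$ cells are open with probability tending to one, so $\FWER(\hat A)\le\alpha+o(1)$. Every index either lies in $E_{\bJ}(c)$, or lies outside $E_J(c)$, or has $L_v\le c\bJ\nu$. Add the bounds of Lemma \ref{lem:psi}(a), \eqref{eq:outside} and \eqref{eq:weak}, and let $c\to0$.
\end{proof}

\subsection{The number of permutations}
Consider now procedures that, like those of \cite{lgy} and Section \ref{sec:np}, see the data only through the array $(\rho_v^k)_{v\in V,\,0\le k\le K}$. Cell scores are computed from this array by \eqref{eq:scores}.

Let $n\to\infty$ in the model with everything else fixed. Given the permutations, the signed scores are Gaussian, and the correlations $\langle\xi_j^{-1}Y,\xi_k^{-1}Y\rangle/n$, $j\ne k$, tend to zero in probability. The array therefore converges in total variation to one with
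\[
\rho_v^0=|\mu_v\one_{v\in A}+\zeta_v^0|,\qquad\rho_v^k=|\zeta_v^k|\quad(k\ge1),
\]
where all $\zeta_v^k$ are independent standard normal variables. Write $\Pi_\infty$ for the power in this limit.

\begin{theorem}\label{th:K}
Let $K\ge1$, and let $\hat A$ be a possibly randomized function of the array. Suppose that its FWER is at most $\alpha$, for any data space, group and index scores, whenever {\rm(M)} holds and at most $\bJ$ cells are active. Then
\[
\Pi_\infty(\hat A)\le\alpha\Big(1+\frac{72K}{\max(|G|,\bJ\nu)}\Big)+o(1).
\]
\end{theorem}
The bound holds however strong the signals are. A power bounded away from zero at small levels thus needs $K$ of order $\max(|G|,\bJ\nu)/\alpha$, as in Theorem \ref{th:power}(b).

\begin{proof}
Here $Q_v$ denotes the law of the limiting array under $\omega^v$. Take a large finite group $\Sg$ and data $z=(z(\xi))_{\xi\in\Sg}$ with $z(\xi)\in\mathbb R^V$. Define $(\xi\odot z)(\xi')=z(\xi'\xi)$ and $\rho_v(z)=|z_v(\id)|$, so that $\rho_v^k=|z_v(\xi_k)|$.

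Let the $z(\xi)$ be independent, each the sum of a random mean vector $m(\xi)$ and an independent standard Gaussian vector. Then (M) holds provided that the law of $m_v(\xi)$ for each null $v$, and the law of $(m_v(\xi))_{v\in g}$ for each inactive $g$, do not depend on $\xi$.

Fix $\omega$, $H$ and $(u_g)$ outside $\mathcal B$. We give two constructions, each with a set $I\subset V_0$ and a number $\lambda$. In both, put $q=1/(|I|+2\lambda K)$. For each $v\in I$, with probability $q$, let $m(\id)$ be the mean vector of $(Z_u)_{u\in V}$ under $\omega^v$. With the remaining probability let $m(\id)=0$.

\emph{First construction.} Take $I$ and $V_0$ from \eqref{eq:I}, and $\lambda=1$. For $\xi\ne\id$, with probability $q$, draw all $m_v(\xi)$, $v\in I$, from $F$. Set all other means to zero. For every $\xi$, including the identity, each $m_v(\xi)$ with $v\in I$ is a draw from $F$ with probability $q$ and is zero otherwise. Inactive cells always have mean zero. So (M) holds.

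\emph{Second construction.} Let $V_0$ be the union of the closed cells, let $I$ be the set of their unmarked indices, and take $\lambda=\nu$. Identity \eqref{eq:palm} holds for this $I$ by the same argument, and $\mE|I|\ge N/3$. For $\xi\ne\id$, with probability $\nu q$, let every closed cell choose one of its indices $v$ uniformly and, if $v\in I$, take the means that it has under $\omega^v$. Set all other means to zero. For every $\xi$, a closed cell $g$ has the means of $\omega^v$ with probability $q$ for each $v\in I\cap g$, and has mean zero otherwise. So (M) holds again.

In both constructions at most $\bJ$ cells are active, and $m(\xi)\ne0$ with probability at most $\lambda q$ for $\xi\ne\id$. Suppose that $\xi_0,\dots,\xi_K$ are distinct, that $v$ was chosen at the identity, and that $m(\xi_1)=\dots=m(\xi_K)=0$. The array then has law $Q_v$, and rejecting $v$ is an error. Letting $|\Sg|\to\infty$, we obtain
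\[
\alpha\ge q(1-K\lambda q)\sum_{v\in I}Q_v(v\in\hat A).
\]
Consequently
\[
\sum_{v\in I}Q_v(v\in\hat A)\le\alpha\,\frac{(|I|+2\lambda K)^2}{|I|+\lambda K}\le\alpha(|I|+4\lambda K).
\]
By \eqref{eq:palm}, $\Pi_\infty(\hat A)\le\alpha(1+4\lambda K/\mE|I|)+o(1)$. The ratio $4\lambda/\mE|I|$ is at most $72/(\bJ\nu)$ in the first construction and at most $12/|G|$ in the second.
\end{proof}

\section{Discussion}\label{sec:disc}

The cost of coarse-to-fine permutation testing is determined by the form of invariance one is prepared to assume. Under marginal invariance, the bound $\bJ$ is unavoidable, power is governed by that bound rather than by the true number of active cells, and the number of permutations grows with the number of cells. Under conditional invariance these costs disappear, and a test with $\lceil1/\alpha\rceil-1$ permutations is asymptotically as powerful as the best model-based procedure.

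Assumption (C) is a real restriction. In general it fails when null variables depend on active ones, although Remark \ref{rem:robust} accommodates a limited number of exceptions. The lower bounds concern procedures whose validity rests on invariance alone. They do not apply to methods that use further structure, such as sample splitting with independent observations \cite{wr}.

Our power results are asymptotic. They assume independent Gaussian columns and a bounded mean number of signals per open cell, and we have not studied finite-sample power numerically. We have also not determined how many permutations are needed to reach $\Psi(\bJ)$ under the intermediate assumption (W).

\end{document}
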